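\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{H\underline{\mathbb{F}}_p}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\SI}{\Sigma}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainres}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation=\c@thm
\makeatother

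\title{Conjugation spaces and purity for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55P91, 55N91; Secondary 55S10, 55Q25}

\begin{document}

\begin{abstract}
For every finite $p$-group $G$, we characterize by conjugation equations the
$G$-spaces $X$ for which $X_+\sma\HF$ is a wedge of slices $\SI^{n\rho}\HF$.
We show that exactly six nontrivial groups admit such a space with a nonzero
Steenrod operation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complex conjugation on $\C P^n$ has fixed set $\R P^n$, and the two spaces have
the same mod $2$ cohomology ring once degrees are halved. Hausmann, Holm, and
Puppe \cite{HHP} traced this to an equation in Borel cohomology and called the
$C_2$-spaces satisfying it conjugation spaces. Pitsch, Ricka, and Scherer
\cite{PRS} later proved that a $C_2$-space of finite type is a conjugation space
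if and only if its Bredon homology splits in a particular way. Both conditions
make sense for larger groups.

Let $G$ be a nontrivial finite $p$-group, let $\rho=\rho_G$ be its real regular
representation, and write $\rho=1+\bar\rho$. Let $\HF$ be the
Eilenberg--Mac~Lane $G$-spectrum of the constant Mackey functor. Homology and
cohomology have coefficients in $\F$. A $G$-space is a $G$-CW complex, with no
finiteness assumed.

\begin{defn}
A connective $G$-spectrum $Z$ is {\bf pure} if there is an equivalence of
$\HF$-modules
\[ Z\sma\HF\simeq \bigvee_i \SI^{n_i\rho}\HF, \qquad n_i\geq 0.\]
A $G$-space $X$ is pure if $\SI^\infty X_+$ is pure.
\end{defn}

The summand $\SI^{n\rho}\HF$ is an $n|G|$-slice \cite{HHR}. Thus purity determines
both the slice tower of $Z\sma\HF$ and the $RO(G)$-graded homology of $Z$.
Hill \cite{Hi} studies a wider notion, in which induced cells are also allowed.

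Suppose now that $G$ is elementary abelian of order $N$. Put $R=R_G=H^*(BG)$, and
let $e=e_G\in R^{N-1}$ be the Euler class of $\bar\rho$. Restriction to the fixed set
is a map of Borel cohomology rings
\[ r\colon H^*_G(X)\rtarr H^*(X^G)\otimes R,\]
whose target we filter by $F^m=H^{\geq m}(X^G)\otimes R$.

\begin{defn}\label{FrameDefn}
We call $X$ a {\bf conjugation $G$-space} if $H^i(X)=0$ unless $N$ divides $i$, and
if for each $m\geq 0$ there are a linear isomorphism
$\kappa\colon H^{mN}(X)\to H^m(X^G)$ and a linear section
$\sigma\colon H^{mN}(X)\to H^{mN}_G(X)$ of the forgetful map such that
\begin{equation}\label{ConjEq}
 r\sigma(a)\equiv \kappa(a)\otimes e^m \pmod{F^{m+1}}.
\end{equation}
The pair $(\kappa,\sigma)$ is a {\bf frame}. For the trivial group we take $e=1$,
so that every space has a frame.
\end{defn}

For $G=C_2$ this is the definition of \cite{HHP}. For the Klein four-group
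$\Kl=C_2\times C_2$, frames of this kind were introduced by Kryazhev, Kuznetsov,
and Popelensky \cite{KKP}, with quaternionic Grassmannians as the motivating
examples. Ghosh, Kumar, and Pande \cite{GKP} recently showed that these
quaternionic conjugation spaces are pure under an additional assumption.
To our knowledge, purity has not been characterized for any group other than $C_2$.
We characterize it for all finite $p$-groups, and we determine the groups for which
there are examples resembling projective spaces.

\begin{mainres}
Let $G$ be a nontrivial finite $p$-group and let $X$ be a $G$-space.
\begin{enumerate}
\item $X$ is pure if and only if $X^K$ is a conjugation $L/K$-space for every pair
of subgroups $K<L$ with $|L:K|=p$.
\item If $G$ is elementary abelian and $X$ is finite-dimensional, then $X$ is pure
if and only if it is a conjugation $G$-space. For every $G$ of rank at least two,
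this fails without the hypothesis on dimension.
\item There is a pure $G$-space whose underlying cohomology supports a nonzero
Steenrod operation of positive degree if and only if $G$ is one of
\[ C_2,\quad C_4,\quad C_2^2,\quad C_2^3,\quad D_8,\quad Q_8.\]
\end{enumerate}
These statements are proved in Theorem~\ref{SubquotientThm},
Theorem~\ref{ElemAbThm} with Example~\ref{InfDimEg}, and Theorem~\ref{SixGroupsThm}.
\end{mainres}

In particular, every finite-dimensional quaternionic conjugation space is pure, with
no assumption on the fixed sets of the three involutions. Along the way we show that
$X$ is pure exactly when its $p$-completed suspension spectrum can be built from the
spheres $S^{n\rho}$. This cell structure is stable, and we make no claim about
unstable ones. The six groups in (3) are precisely the nontrivial finite $p$-groups
that act on the octonions by automorphisms so as to make them a free $\R[G]$-module.

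Section~\ref{sec:background} collects the tools we use. In Section~\ref{sec:towers}
we build cell structures one slice at a time. We treat $G=C_p$ in
Section~\ref{sec:Cp} and general groups in Section~\ref{sec:purity}. Examples are given
in Section~\ref{sec:examples}, and the six groups are identified in
Section~\ref{sec:Steenrod}. The appendix tabulates the groups of order $2$, $4$, and $8$.

\section{Background}\label{sec:background}

\subsection{Fixed points and completion}

For $K\unlhd L\leq G$, the geometric fixed points $\Phi^KZ$ of a $G$-spectrum form an
$L/K$-spectrum. The functor $\Phi^K$ preserves colimits, smash products, and
connectivity. It takes $\SI^\infty X_+$ to $\SI^\infty X^K_+$, and
$\Phi^{L/K}\Phi^K=\Phi^L$. In particular,
\begin{equation}\label{PhiSphere}
\Phi^K S^{n\rho_G}\simeq S^{n|G:L|\rho_{L/K}}.
\end{equation}
Since $G$ is a $p$-group, each proper subgroup $K$ has index $p$ in some subgroup $L$,
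and it is then normal in $L$.

The spectrum $\Phi^K\HF$ is a connective $H\F$-module. Its $\pi_0$ is $\F$, because all
transfers from proper subgroups vanish in the constant Mackey functor. Hence
\begin{equation}\label{PhiHomology}
\pi_*\Phi^K(Z\sma\HF)\iso H_*(\Phi^KZ)\otimes\pi_*\Phi^K\HF.
\end{equation}
For connective $Z$, it follows that $\pi_*\Phi^K(Z\sma\HF)$ and $H_*(\Phi^KZ)$ begin in
the same degree and agree naturally in that degree.

We write $\widehat Z$ for the $p$-completion of $Z$. It is connective if $Z$ is. The
prime $p$ acts invertibly on the fiber of $Z\to\widehat Z$, and so also on the geometric
fixed points of that fiber. Thus completion does not change Borel cohomology, the groups
$H_*(\Phi^KZ)$, or the $L/K$-equivariant modules $\Phi^KZ\sma\HF$.

\subsection{The slice filtration}

We use the regular slice filtration, through the following description.

\begin{thm}[{\cite[Theorem A]{HY}}]\label{HYThm}
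A $G$-spectrum $Z$ satisfies $Z\geq n$ if and only if $\pi_j\Phi^KZ=0$ for all
$K\leq G$ and all $j<n/|K|$.
\end{thm}

The condition $Z\geq 0$ means that $Z$ is connective. Therefore $Z\geq n|G|$ if and only
if $\SI^{-n\rho}Z$ is connective. As in \cite{HHR} and \cite[Section 5]{GY}, we use this
to turn questions about the $n|G|$-slice into questions about $\pi_0$.

\begin{defn}
An {\bf $n$-bottom map} is a map $f\colon W\to Z$ of $G$-spectra such that $W$ is a
wedge of copies of $S^{n\rho}$ and $\Phi^Gf$ induces an isomorphism on $H_n$. The wedge
may be empty.
\end{defn}

\begin{lem}\label{HurewiczLem}
Let $Z$ be connective and $p$-complete. Suppose that $H_j(\Phi^KZ)=0$ for all $K\leq G$
and all $j<n|G:K|$. Then $Z\geq n|G|$, and $Z$ receives an $n$-bottom map.
\end{lem}

\begin{proof}
Put $Y=\SI^{-n\rho}Z$. Each $\Phi^K(Y/p)$ is bounded below, has homotopy groups killed by
$p^2$, and has no homology in negative degrees. It is therefore connective by the
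Hurewicz theorem. By Theorem~\ref{HYThm}, $Y/p$ is connective. For $j<0$ the group
$\pi_j^KY$ is thus both $p$-divisible and derived $p$-complete, so it vanishes. This shows
that $Y$ is connective.

Let $\mathcal P$ be the family of proper subgroups. The fiber of $Y^G\to\Phi^GY$ is the
connective spectrum $(E\mathcal P_+\sma Y)^G$, so the composite
\[ [S^{n\rho},Z]^G=\pi_0^GY\rtarr \pi_0\Phi^GY\rtarr H_0(\Phi^GY)=H_n(\Phi^GZ)\]
is onto. Lifting a basis gives an $n$-bottom map.
\end{proof}

\subsection{Borel cohomology}\label{sec:Borel}

In this subsection $G$ is elementary abelian. The Euler class of a representation
with no nonzero fixed vector is a product of nonzero elements in the polynomial part of
$R$. It is therefore central and not a zero divisor. This applies to $e$.

We need the Leray--Hirsch theorem and its converse without finiteness hypotheses.

\begin{lem}\label{BasisLem}
A family of homogeneous classes is an $R$-basis of $H^*_G(X)$ if and only if its
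image is an $\F$-basis of $H^*(X)$.
\end{lem}

\begin{proof}
Classes of degrees $d_i\geq0$ define a morphism $\bigoplus_i\F[-d_i]\to C^*(X)$ in the
derived category of $\F[G]$-modules. Let $D$ be its cone. The hypercohomology of the
source is $\bigoplus_iR[-d_i]$, since $\F$ has a resolution by finitely generated free
modules. So the first condition says that $H^*(G;D)=0$, and the second says that
$H^*(D)=0$. If $H^*(D)\neq 0$, then in its lowest degree $j$ we have
$H^j(G;D)=H^j(D)^G$. This is nonzero because $G$ is a $p$-group.
\end{proof}

We also need a stable form of the map $r$. Borel cohomology is represented by
$b=F(EG_+,\HF)$. By the Thom isomorphism, the $H\F$-module
$\Phi^Gb=(S^{\infty\bar\rho}\sma b)^G$ has coefficient ring $R[e^{-1}]$. Applying
$\Phi^G$ to a map $Z\to\SI^ib$ therefore gives homomorphisms
\[ r_j\colon H^i_G(Z)\rtarr \operatorname{Hom}\big(H_j(\Phi^GZ),R[e^{-1}]^{\,i-j}\big),\]
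natural in the $G$-spectrum $Z$. For $Z=\SI^\infty X_+$, naturality with respect to
$X^G\subseteq X$ shows that $r_j$ is the component of $r$ in $H^j(X^G)\otimes R$,
followed by the inclusion $R\subseteq R[e^{-1}]$.

We may now define a {\bf frame} on a connective $G$-spectrum $Z$ as in
Definition~\ref{FrameDefn}. We replace $X^G$ by $\Phi^GZ$ and \eqref{ConjEq} by
\begin{equation}\label{StableConjEq}
r_j\sigma(a)=0\quad\text{for }j<m,\qquad r_m\sigma(a)=\kappa(a)\,e^m.
\end{equation}
A frame on $\SI^\infty X_+$ is the same as a frame on $X$.

\begin{eg}\label{SphereFrame}
Let $W$ be a wedge of copies of $S^{n\rho}$. The Thom isomorphism gives
$H^*_G(W)\iso H^{nN}(W)\otimes R$. The Thom class of $n\rho$ restricts to $e^n$ times a
generator of $H^n(S^n)$. Hence $W$ has a frame $(\kappa_W,\sigma_W)$ in which $\sigma_W$
is bijective. Moreover $r_n$ is injective on all of $H^*_G(W)$.
\end{eg}

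\subsection{Review of Franz--Puppe and Adams}

The following two results are used only in Section~\ref{sec:Steenrod}.

\begin{thm}[\cite{FP}]\label{FPThm}
If $X$ is a conjugation $C_2$-space, then $\kappa(Sq^{2i}a)=Sq^i\kappa(a)$ for all $i$
and all $a\in H^*(X)$.
\end{thm}

We say that the Steenrod algebra {\bf acts trivially} if every operation of positive
degree acts as zero.

\begin{thm}[\cite{A}, \cite{L}, \cite{SY}]\label{AdamsThm}
Let $X$ be a space. Suppose that $Sq^1$, $Sq^2$, $Sq^4$, and $Sq^8$ vanish on $H^*(X)$
if $p=2$, or that $\beta$ and $P^1$ vanish on $H^*(X)$ if $p$ is odd. Then the Steenrod
algebra acts trivially on $H^*(X)$.
\end{thm}

This follows by induction on $k$ from the factorizations of $Sq^{2^k}$ for $k\geq 4$, and
of $P^{p^k}$ for $k\geq1$, given in those papers. Each of these operations is a sum of
secondary operations followed by primary operations of smaller positive degree.

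\section{Sphere towers}\label{sec:towers}

\subsection{Building a tower}

\begin{defn}
A {\bf sphere tower} for a connective $G$-spectrum $Z$ is a sequence
\[ \widehat Z=Z_0\rtarr Z_1\rtarr Z_2\rtarr\cdots\]
in which $Z_n\geq n|G|$ and $Z_{n+1}$ is the $p$-completed cofiber of an $n$-bottom map
$f_n\colon W_n\to Z_n$.
\end{defn}

Since $\Phi^GW_n$ is a wedge of $n$-spheres, induction shows that in a sphere tower
\begin{equation}\label{TowerFixed}
H_j(\Phi^GZ_n)\iso\begin{cases} H_j(\Phi^GZ) & j\geq n\\ 0& j<n.\end{cases}
\end{equation}

\begin{prop}\label{EngineProp}
Let $\mathcal C$ be a class of connective $G$-spectra closed under $p$-completion.
Suppose that whenever $Z\in\mathcal C$ has $H_j(\Phi^GZ)=0$ for all $j<n$,
\begin{enumerate}
\item[(a)] $H_j(\Phi^KZ)=0$ for all $K\leq G$ and $j<n|G:K|$, and
\item[(b)] the cofiber of every $n$-bottom map $W\to Z$ lies in $\mathcal C$.
\end{enumerate}
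Then every member of $\mathcal C$ has a sphere tower.
\end{prop}

\begin{proof}
Suppose that $Z_n\in\mathcal C$ is $p$-complete and that $H_j(\Phi^GZ_n)=0$ for $j<n$.
This holds for $Z_0=\widehat Z$. By (a) and Lemma~\ref{HurewiczLem}, we have
$Z_n\geq n|G|$ and there is an $n$-bottom map $f_n$. By (b), its completed cofiber
$Z_{n+1}$ lies in $\mathcal C$. Finally, $H_j(\Phi^GZ_{n+1})=0$ for $j\leq n$.
\end{proof}

\subsection{Splitting a tower}

The next argument is the usual one for freeness theorems; compare \cite{PRS} and
\cite{Hi}.

\begin{lem}\label{SplitLem}
Let $M_0\to M_1\to\cdots$ be a sequence of $\HF$-modules with contractible colimit.
Suppose that the fiber $A_n$ of $M_n\to M_{n+1}$ is a wedge of copies of
$\SI^{m_n\rho}\HF$, where $m_0<m_1<\cdots$. Then $M_0\simeq\bigvee_nA_n$.
\end{lem}

\begin{proof}
Let $E_n$ be the fiber of $M_0\to M_n$. Then $M_0$ is the colimit of the $E_n$, and there
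are cofiber sequences
\[ E_n\rtarr E_{n+1}\rtarr A_n\rtarr \SI E_n.\]
Assume inductively that $E_n\simeq\bigvee_{j<n}A_j$. It suffices to show that the last
map is null. As $S^{m_n\rho}$ is compact, this follows from the vanishing of
\[ [S^{k\rho},\SI\HF]^G\iso\widetilde H^1(S^{k\rho}/G)\]
for $k\geq1$. These groups vanish because $S^{k\rho}/G$ is the $k$-fold suspension of
$S^{k\bar\rho}/G$, which is connected since $G$ is nontrivial.
\end{proof}

\begin{lem}\label{PureLem}
Let $Z$ be pure, and suppose that $H_j(\Phi^GZ)=0$ for $j<n$.
\begin{enumerate}
\item $H_j(\Phi^KZ)=0$ for all $K\leq G$ and $j<n|G:K|$.
\item If $f\colon W\to Z$ is an $n$-bottom map, then its cofiber is pure, and $\Phi^Kf$
induces an isomorphism on $H_{n|G:K|}$ for all $K\leq G$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{PhiHomology} for $K=G$, every summand $\SI^{n_i\rho}\HF$ of $Z\sma\HF$ has
$n_i\geq n$. Statement (1) now follows from \eqref{PhiSphere} and \eqref{PhiHomology}.

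Write $Z\sma\HF\simeq A\vee B$, where $A$ consists of the summands with $n_i=n$. Then
$\pi_j\Phi^KB=0$ for $j\leq n|G:K|$. The component $W\sma\HF\to A$ is a module map between
wedges of copies of $\SI^{n\rho}\HF$, so it is given by a linear map of $\F$-vector
spaces. This linear map is the one induced on $\pi_n\Phi^G$, and so it is an isomorphism.
Hence $W\sma\HF\to A$ is an equivalence, and the cofiber of $f\sma\HF$ is equivalent to
$B$. Both claims in (2) follow, the second by \eqref{PhiHomology}.
\end{proof}

\begin{thm}\label{TowerThm}
A connective $G$-spectrum $Z$ is pure if and only if it has a sphere tower. In that case
$\Phi^KZ$ is a pure $L/K$-spectrum whenever $K$ is a proper normal subgroup of $L\leq G$.
\end{thm}

\begin{proof}
By Lemma~\ref{PureLem}, the class of pure spectra satisfies the hypotheses of
Proposition~\ref{EngineProp}. So a pure spectrum has a sphere tower.

Conversely, given a sphere tower, consider the $L/K$-equivariant modules
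$M_n=\Phi^KZ_n\sma\HF$. Their connectivity tends to infinity. By \eqref{PhiSphere}, the
fiber of $M_n\to M_{n+1}$ is a wedge of copies of $\SI^{n|G:L|\rho_{L/K}}\HF$. Thus
$\Phi^KZ$ is pure by Lemma~\ref{SplitLem}. Taking $K$ trivial and $L=G$ shows that $Z$ is pure.
\end{proof}

\begin{cor}\label{SliceCor}
If $Z$ is pure, then the slices of $Z\sma\HF$ are
\[ P^i_i(Z\sma\HF)\simeq\begin{cases} H_n(\Phi^GZ)\otimes\SI^{n\rho}\HF & i=n|G|\\
\ast & |G|\nmid i,\end{cases}\]
and $Z\sma\HF$ is the wedge of its slices.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{TowerThm} gives $Z\sma\HF\simeq\bigvee_nW_n\sma\HF$. The $n$th
summand is the $n\rho$-fold suspension of an Eilenberg--Mac~Lane spectrum, and so it is
an $n|G|$-slice. Its multiplicity is given by \eqref{TowerFixed}.
\end{proof}

\section{The case $G=C_p$}\label{sec:Cp}

One implication holds in every rank.

\begin{prop}\label{TowerFrameProp}
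Let $G$ be elementary abelian of order $N>1$. Every pure $G$-spectrum $Z$ has a frame.
\end{prop}

\begin{proof}
Choose a sphere tower. The underlying spectrum of $Z_{n+1}$ is $(n+1)N$-connective, and
$(n+1)N\geq nN+2$. Hence $f_n$ induces isomorphisms on $H^{nN}$ and on $H^{nN}_G$. It
follows by induction that $Z\to Z_n$ identifies $H^*(Z_n)$ with $H^{\geq nN}(Z)$, and that
$H^i(Z)=0$ unless $N$ divides $i$.

Let $a\in H^{nN}(Z)=H^{nN}(Z_n)$. Let $\tilde a\in H^{nN}_G(Z_n)$ be the unique class with
$f_n^*\tilde a=\sigma_{W_n}(f_n^*a)$, and let $\sigma(a)$ be its image in $H^{nN}_G(Z)$.
Then $\sigma$ is a linear section. Let $\kappa$ be the composite
\[ H^{nN}(Z)\iso H^{nN}(W_n)\xrightarrow{\ \kappa_{W_n}\ }H^n(\Phi^GW_n)\iso H^n(\Phi^GZ).\]
By \eqref{TowerFixed}, we have $r_j\tilde a=0$ for $j<n$, and $r_n\tilde a$ may be computed
on $W_n$. So \eqref{StableConjEq} follows from Example~\ref{SphereFrame}.
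\end{proof}

\begin{thm}\label{CpThm}
A connective $C_p$-spectrum is pure if and only if it has a frame.
\end{thm}

For $p=2$ and spaces of finite type, this is the theorem of \cite{PRS}.

\begin{proof}
By Proposition~\ref{TowerFrameProp} and Theorem~\ref{TowerThm}, it suffices to apply
Proposition~\ref{EngineProp} to the class of spectra with a frame. This class is closed
under completion. Let $Z$ have a frame, and suppose that $H_j(\Phi^GZ)=0$ for $j<n$.
Condition (a) holds because $\kappa$ is an isomorphism.

For (b), let $f\colon W\to Z$ be an $n$-bottom map with cofiber $Y$. For $a\in H^{np}(Z)$,
the class $f^*\sigma(a)$ lifts $f^*a$, so it equals $\sigma_W(f^*a)$. Applying $r_n$ gives
\[ \kappa_W(f^*a)=(\Phi^Gf)^*\kappa(a).\]
Thus $f^*$ is an isomorphism on $H^{np}$. It is also onto in Borel cohomology, since
$H^*_G(W)$ is generated in degree $np$. We conclude that
\[ H^*(Y)=H^{>np}(Z),\qquad H^*(\Phi^GY)=H^{>n}(\Phi^GZ),\]
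and that $H^*_G(Y)$ is the kernel of $f^*\colon H^*_G(Z)\to H^*_G(W)$.

Now let $a\in H^{mp}(Z)$ with $m>n$. Then $r_n\sigma(a)=0$. Since $r_n$ is injective on
$H^*_G(W)$, we get $f^*\sigma(a)=0$. Hence $\sigma(a)$ lies in $H^*_G(Y)$, and
$(\kappa,\sigma)$ restricts to a frame on $Y$.
\end{proof}

\section{Purity for $p$-groups}\label{sec:purity}

\subsection{Subquotients of order $p$}

\begin{thm}\label{SubquotientThm}
Let $G$ be a nontrivial finite $p$-group. The following are equivalent for a connective
$G$-spectrum $Z$.
\begin{enumerate}
\item $Z$ is pure.
\item $Z$ has a sphere tower.
\item The $L/K$-spectrum $\Phi^KZ$ has a frame for all $K<L\leq G$ with $|L:K|=p$.
\end{enumerate}
In particular, a $G$-space $X$ is pure if and only if $X^K$ is a conjugation $L/K$-space
for all such pairs.
\end{thm}

\begin{proof}
Theorem~\ref{TowerThm} shows that (1) and (2) are equivalent. Together with
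Theorem~\ref{CpThm}, it shows that they imply (3).

Let $\mathcal C$ be the class of spectra satisfying (3). By Theorem~\ref{CpThm}, these are
the connective $Z$ for which $\Phi^KZ$ is a pure $L/K$-spectrum for every pair of index
$p$. This class is closed under completion. We check the remaining hypotheses of
Proposition~\ref{EngineProp}. Let $Z\in\mathcal C$ have $H_j(\Phi^GZ)=0$ for $j<n$, and let
$f\colon W\to Z$ be an $n$-bottom map.

We prove (a) by downward induction on $K$. It holds for $K=G$. If $K$ is proper, choose $L$
with $|L:K|=p$. By induction, $H_j(\Phi^LZ)=0$ for $j<n|G:L|$. Lemma~\ref{PureLem}(1),
applied to the pure $L/K$-spectrum $\Phi^KZ$, gives $H_j(\Phi^KZ)=0$ for
$j<pn|G:L|=n|G:K|$.

For (b), consider any pair $K<L$ of index $p$ such that $\Phi^Lf$ is an isomorphism on
$H_{n|G:L|}$. By \eqref{PhiSphere}, $\Phi^Kf$ is then an $n|G:L|$-bottom map of
$L/K$-spectra. By (a) and Lemma~\ref{PureLem}(2), its cofiber is pure and it is an
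isomorphism on $H_{n|G:K|}$. The assumption on $\Phi^Lf$ holds for $L=G$, so by downward
induction it holds for every subgroup. Hence the cofiber of $\Phi^Kf$ is pure for every pair
of index $p$. This says that the cofiber of $f$ lies in $\mathcal C$.
\end{proof}

\subsection{Elementary abelian groups}

For the rest of this section $G$ is elementary abelian of order $N$. We first restate
Definition~\ref{FrameDefn} as a property of the module $H^*_G(X)$. For a submodule
$M\subseteq H^*(X^G)\otimes R$, put
\[ \gr^mM=(M\cap F^m)/(M\cap F^{m+1})\ \subseteq\ H^m(X^G)\otimes R.\]

\begin{lem}\label{GrLem}
A $G$-space $X$ is a conjugation $G$-space if and only if $r$ is injective and
$\gr^m(\im r)=H^m(X^G)\otimes e^mR$ for all $m$. In this case $r^{-1}(F^m)$ is generated as
an $R$-module by $\sigma(H^{\geq mN}(X))$.
\end{lem}

\begin{proof}
Given a frame, Lemma~\ref{BasisLem} shows that $\sigma$ induces an isomorphism
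$H^*(X)\otimes R\iso H^*_G(X)$. Take a nonzero element, and let
$x\in H^{mN}(X)\otimes R$ be its nonzero component with $m$ least. The restriction of the
element lies in $F^m$ and has leading term $(\kappa\otimes e^m)(x)$. This is nonzero, since
$e$ is not a zero divisor. All three assertions follow.

Conversely, choose linear maps $s\colon H^m(X^G)\to H^{mN}_G(X)$ with
$rs(y)\equiv y\otimes e^m$ modulo $F^{m+1}$. The induced map $H^*(X^G)\otimes R\to H^*_G(X)$
is an isomorphism on associated graded modules. The filtration is finite in each degree of
$H^*_G(X)$, so the map is an isomorphism. By Lemma~\ref{BasisLem}, the composite of $s$ with
the forgetful map is an isomorphism $H^*(X^G)\to H^*(X)$ that multiplies degrees by $N$.
Let $\kappa$ be its inverse, and let $\sigma=s\kappa$.
\end{proof}

Fix a proper nontrivial subgroup $K<G$, and put $Q=G/K$. Write
$\bar\rho_G=\bar\rho_Q\oplus U$, and let $\epsilon\in R_G$ be the Euler class of $U$. The
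restriction of $U$ to $K$ is $|Q|\bar\rho_K$. With a suitable orientation of $U$, we have
\begin{equation}\label{EulerEq}
e_G=\epsilon\, e_Q,\qquad \epsilon|_K=\pm e_K^{|Q|}.
\end{equation}
Since $G\iso K\times Q$, the ring $R_G$ is free over $R_Q$, and the K\"unneth theorem gives
\begin{equation}\label{KunnethEq}
H^*_G(X^K)\iso H^*_Q(X^K)\otimes_{R_Q}R_G.
\end{equation}

\begin{prop}\label{DescentProp}
If $X$ is a finite-dimensional conjugation $G$-space, then $X^K$ is a conjugation
$Q$-space.
\end{prop}

\begin{proof}
Put $T=R_G[\epsilon^{-1}]$, which is flat over $R_Q$. Any nonzero graded $R_Q$-module $A$
that is bounded below surjects onto a shift of $\F$. By \eqref{EulerEq},
$\F\otimes_{R_Q}T=R_K[e_K^{-1}]\neq0$, so $A\otimes_{R_Q}T\neq0$. Thus tensoring with $T$ is
exact and faithful on such modules.

Next we recall the localization theorem; see \cite{Q}. A cell of $X$ outside $X^K$ has a
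stabilizer $L$ not containing $K$. Some character of $G$ is trivial on $L$ but not on $K$,
so $U^L\neq0$ and $\epsilon|_L=0$. Filtering by skeleta, we see that $\epsilon^{\dim X+1}$
annihilates $H^*_G(X,X^K)$. Together with \eqref{KunnethEq}, this gives
\[ H^*_G(X)[\epsilon^{-1}]\iso H^*_Q(X^K)\otimes_{R_Q}T.\]

Let $r'\colon H^*_Q(X^K)\to H^*(X^G)\otimes R_Q$ be the restriction. The displayed
isomorphism identifies $r'\otimes T$ with $r[\epsilon^{-1}]$. Since $r$ is injective, so is
$r'$. Flat base change commutes with images, finite intersections, and quotients. Therefore,
as submodules of $H^m(X^G)\otimes T$,
\[ \gr^m(\im r')\otimes_{R_Q}T=\gr^m(\im r)[\epsilon^{-1}]
=H^m(X^G)\otimes e_G^mT=H^m(X^G)\otimes e_Q^mT.\]
By faithfulness, $\gr^m(\im r')=H^m(X^G)\otimes e_Q^mR_Q$. Now apply Lemma~\ref{GrLem}.
\end{proof}

\begin{prop}\label{RestrictionProp}
If $X$ is a conjugation $G$-space and $X^K$ is a conjugation $Q$-space, then $X$ is a
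conjugation $K$-space.
\end{prop}

\begin{proof}
Let $(\kappa,\sigma)$ and $(\kappa',\sigma')$ be the two frames. For $a\in H^{mN}(X)$, put
\[ a'=(\kappa')^{-1}\kappa(a)\in H^{m|Q|}(X^K).\]
By \eqref{ConjEq} and \eqref{EulerEq}, the class
\[ \sigma(a)|_{X^K}-\sigma'(a')\,\epsilon^m\in H^*_G(X^K)\]
restricts on $X^G$ to an element of $F^{m+1}$. By Lemma~\ref{GrLem}, \eqref{KunnethEq}, and
flatness, it is an $R_G$-linear combination of classes $\sigma'(c)$ with $\deg c>m|Q|$.

Now restrict the group to $K$. The class $\sigma'(c)$ is inflated from $Q$, so it becomes
$c\otimes1\in H^*(X^K)\otimes R_K$. Hence the image of $\sigma(a)$ in $H^*_K(X^K)$ is
congruent to
\[ (\pm1)^m\, a'\otimes e_K^{m|Q|}\]
modulo $H^{>m|Q|}(X^K)\otimes R_K$. So $a\mapsto(\pm1)^ma'$ and $a\mapsto\sigma(a)|_K$ satisfy
the conjugation equation for $K$. If $|Q|$ does not divide $j$, then $H^{j|K|}(X)$ and
$H^j(X^K)$ both vanish, so these maps form a frame.
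\end{proof}

\begin{thm}\label{ElemAbThm}
Let $G$ be a nontrivial elementary abelian $p$-group. A $G$-space $X$ is pure if and only if
$X^K$ is a conjugation $G/K$-space for all $K\leq G$. A finite-dimensional $G$-space is pure
if and only if it is a conjugation $G$-space.
\end{thm}

\begin{proof}
If $X$ is pure, then each $X^K$ has a frame by Theorem~\ref{TowerThm} and
Proposition~\ref{TowerFrameProp}.

Conversely, suppose that all these frames exist, and let $K<L$ have index $p$. We claim that
$X^K$ is a conjugation $L/K$-space. If $L=G$, this is part of the hypothesis. Otherwise it
follows from Proposition~\ref{RestrictionProp}, applied to the $G/K$-space $X^K$ and the
subgroup $L/K$. So $X$ is pure by Theorem~\ref{SubquotientThm}.

The last statement now follows from Proposition~\ref{DescentProp}.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with two examples concerning the hypotheses above.

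\begin{eg}\label{InfDimEg}
Let $G$ be elementary abelian of rank at least two, and let $K$ have index $p$. Put
\[ X=G_+\sma_KS^{\infty\bar\rho_K}.\]
The space $X$ is contractible and $X^G$ is a point, so $X$ is a conjugation $G$-space. But
$X^K$ consists of $p+1$ points, so it is not a conjugation $G/K$-space. Thus $X$ is not pure.
\end{eg}

\begin{eg}
In Theorem~\ref{SubquotientThm} it is not enough to test a single composition series. Let
$\alpha$ and $\beta$ be distinct nontrivial real characters of $\Kl$. Put
$X=S^{1+\alpha+2\beta}$ and $K=\ker\alpha$. Then $X=S^{2\rho_K}$ as a $K$-space and
$X^K=S^{\rho_{\Kl/K}}$, and both are conjugation spaces. But the fixed set of $\ker\beta$ is a
$3$-sphere, so $X$ is not pure.
\end{eg}

\begin{eg}\label{PlaneEg}
Let a nontrivial $2$-group $G$ act by algebra automorphisms on $\mathbb A=\C$, $\HH$, or $\OO$,
and suppose that $\mathbb A\iso k\rho$. The Hopf map
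\[ S(\mathbb A^2)\rtarr S(\mathbb A\oplus\R),\qquad (x,y)\mapsto(2x\bar y,\,|x|^2-|y|^2)\]
is equivariant. Its mapping cone $\mathbb AP^2$ has a filtration with quotients $S^0$,
$S^{k\rho}$, and $S^{2k\rho}$, so it is pure by Lemma~\ref{SplitLem}. The middle cohomology
class has nonzero square. The fixed set is the projective plane over $\mathbb A^G$.

Complex conjugation gives such an action of $C_2$ on $\C$. Conjugation by $i$ and $j$ gives
one of $\Kl$ on $\HH$. In both cases $k=1$.
\end{eg}

\begin{eg}\label{OctonionEg}
Write $\OO=\HH\oplus\HH$, with product $(x,y)(z,w)=(xz-\bar wy,\,wx+y\bar z)$. For unit
quaternions $a$ and $b$, the map
\[ [a,b]\colon(x,y)\mapsto(axa^{-1},\,bya^{-1})\]
is an automorphism of $\OO$, and $[a,b]=[-a,-b]$. Its trace is $4\RE(a)(\RE a+\RE b)$.
Consider the groups
\[ \langle[i,i],[j,j],[1,-1]\rangle\iso C_2^3,\qquad
\langle[i,i],[j,i]\rangle\iso D_8,\qquad
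\langle[i,1],[j,1]\rangle\iso Q_8.\]
The second is dihedral because its generators are involutions whose product $[k,-1]$ has
order four. In each group, a nonidentity element either equals $[1,-1]$ or has $\RE a=0$, so
its trace is zero. Thus $\OO\iso\rho$ in all three cases. By Example~\ref{PlaneEg}, $\OO P^2$
is pure for each of these groups, with fixed set $\R P^2$.

For $C_4=\langle[i,1]\rangle$ we have $\OO\iso2\rho$. So $\OO P^2$ is also a pure $C_4$-space,
with fixed set $\C P^2$.
\end{eg}

\begin{eg}
Let $X$ be a finite conjugation $\Kl$-complex. Bredon cohomology with constant coefficients
is the cohomology of the orbit space. So Theorem~\ref{ElemAbThm} and Corollary~\ref{SliceCor}
give
\[ H^n(X/\Kl)\iso\bigoplus_{k\geq0}H^k(X^\Kl)\otimes\widetilde H^n(S^{k\rho}/\Kl).\]
Guillou and Yarnall \cite[Section 5.2]{GY} extract from the Poincar\'e series of \cite{HK}
that, for $k\geq1$,
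\[ \dim\widetilde H^n(S^{k\rho}/\Kl)=\begin{cases}
2(n-k)-5 & k+3\leq n\leq 2k+1\\
4k-n+1 & 2k+2\leq n\leq 4k\\
0&\text{otherwise.}\end{cases}\]
The Betti numbers of $X/\Kl$ are therefore determined by those of $X^\Kl$. For instance,
$\HH P^2/\Kl$ has Poincar\'e polynomial $1+t^4+t^5+3t^6+2t^7+t^8$.
\end{eg}

\section{Steenrod operations on pure spaces}\label{sec:Steenrod}

For $C_2$, the Hopf invariant one theorem is a known obstruction to realizing a space as the
fixed set of a conjugation space; see \cite{PS}. For larger groups it restricts the group
itself. Degrees alone deal with all but two groups. For those two we use the sphere tower.

\begin{prop}\label{C4Prop}
If $Z$ is a pure $C_4$-spectrum, then $Sq^4$ vanishes on $H^*(Z)$.
\end{prop}

\begin{proof}
Choose a sphere tower. As in the first paragraph of the proof of
Proposition~\ref{TowerFrameProp}, $H^*(Z)$ is concentrated in degrees divisible by four,
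$H^*(Z_n)=H^{\geq4n}(Z)$, and $f_n$ is an isomorphism on $H^{4n}$.

Let $a\in H^{4n}(Z_n)$. There is an equivariant map $W_n\to S^{n\rho}$, equal to the identity
or to zero on each summand, that pulls the generator back to $f_n^*a$. Pushing out the
cofiber sequence $\widehat W_n\to Z_n\to Z_{n+1}$ along its completion gives a cofiber sequence
\[ \widehat S^{\,n\rho}\rtarr Y\rtarr Z_{n+1}\xrightarrow{\ \partial\ }\SI\widehat S^{\,n\rho}.\]
The class $a$ is pulled back from the generator $u\in H^{4n}(Y)$, so it suffices to show that
$Sq^4u=0$.

The group $H_{4n+4}(Y)\iso H_{4n+4}(Z_{n+1})$ is spanned by the summands of $W_{n+1}$.
Restricting $\partial$ to one summand gives an equivariant map
\[ S^{(n+1)\rho}\rtarr\SI\widehat S^{\,n\rho}\]
with underlying class $\alpha\in\pi_3(\widehat S^{\,0})\iso\Z/8$. The value of $Sq^4u$ on that
summand is the mod $2$ Hopf invariant of $\alpha$.

A generator of $C_4$ acts on $\rho$ as a $4$-cycle, which has determinant $-1$. It therefore
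acts with degree $(-1)^{n+1}$ on the source of this map and with degree $(-1)^n$ on the target.
Equivariance gives $\alpha=-\alpha$. So $\alpha$ is divisible by $4$ in $\Z/8$, and its Hopf
invariant is zero.
\end{proof}

\begin{thm}\label{SixGroupsThm}
The following are equivalent for a nontrivial finite $p$-group $G$.
\begin{enumerate}
\item $G$ is isomorphic to $C_2$, $C_4$, $C_2^2$, $C_2^3$, $D_8$, or $Q_8$.
\item $G$ acts on $\OO$ by algebra automorphisms so that $\OO$ is a multiple of $\rho$.
\item For some pure $G$-space $X$, there is a class of positive degree in $H^*(X)$ with
nonzero $p$th power.
\item For some pure $G$-space $X$, the Steenrod algebra acts nontrivially on $H^*(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Each group in (1) is a subgroup of one of the three groups of order eight in
Example~\ref{OctonionEg}, so (1) implies (2). Condition (2) forces $p=2$, and it implies (3)
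by Example~\ref{PlaneEg}. A nonzero $p$th power in positive degree is the value of a Steenrod
operation, so (3) implies (4).

Now suppose that $G$ is not listed in (1), and let $X$ be a pure $G$-space. Then $H^*(X)$ is
concentrated in degrees divisible by $|G|$. We check the hypothesis of Theorem~\ref{AdamsThm}.

If $p$ is odd, then $\beta$ and $P^1$ vanish, since their degrees $1$ and $2p-2$ are prime to $p$.
If $p=2$ and $|G|\geq16$, then $Sq^1$, $Sq^2$, $Sq^4$, and $Sq^8$ vanish for degree reasons.

The remaining groups are $C_8$ and $C_4\times C_2$. For these, $Sq^1$, $Sq^2$, and $Sq^4$ vanish
for degree reasons. Each has a subgroup $K$ of order two with $G/K\iso C_4$. By
Theorem~\ref{TowerThm}, $X^K$ is a pure $C_4$-space, so $Sq^4$ vanishes on $H^*(X^K)$ by
Proposition~\ref{C4Prop}. By Theorem~\ref{SubquotientThm}, $X$ is a conjugation $K$-space.
Theorem~\ref{FPThm} then gives $\kappa Sq^8=Sq^4\kappa=0$. Hence $Sq^8$ vanishes on $H^*(X)$.

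In every case the Steenrod algebra acts trivially on $H^*(X)$. So (4) implies (1).
\end{proof}

\begin{cor}\label{RP2Cor}
Let $G$ be a nontrivial finite $2$-group. There is a pure $G$-space with fixed set $\R P^2$ if
and only if $G$ is $C_2$, $C_2^2$, $C_2^3$, $D_8$, or $Q_8$. If $G$ is not one of the six groups
of Theorem~\ref{SixGroupsThm}, then the Steenrod algebra acts trivially on $H^*(X^K)$ for every
pure $G$-space $X$ and every $K\leq G$.
\end{cor}

\begin{proof}
Let $X$ be pure. Apply Theorem~\ref{SubquotientThm} and Theorem~\ref{FPThm} along a composition
series of $K$. This gives an isomorphism $H^*(X)\iso H^*(X^K)$ that divides degrees by $|K|$ and
carries $Sq^{i|K|}$ to $Sq^i$. The second statement now follows from Theorem~\ref{SixGroupsThm}.

If $X^G=\R P^2$, then $Sq^{|G|}$ is nonzero on $H^*(X)$. So $G$ is one of the six groups, and it
is not $C_4$ by Proposition~\ref{C4Prop}. The other five occur in Examples~\ref{PlaneEg}
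and~\ref{OctonionEg}.
\end{proof}

\section*{Appendix: Groups of order $2$, $4$, and $8$}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
group & pure projective plane & fixed set & reference\\ \hline
$C_2$ & $\C P^2$ & $\R P^2$ & Example~\ref{PlaneEg}\\
$C_2^2$ & $\HH P^2$ & $\R P^2$ & Example~\ref{PlaneEg}\\
$C_4$ & $\OO P^2$ & $\C P^2$ & Example~\ref{OctonionEg}\\
$C_2^3$, $D_8$, $Q_8$ & $\OO P^2$ & $\R P^2$ & Example~\ref{OctonionEg}\\
$C_8$, $C_4\times C_2$ & none & & Theorem~\ref{SixGroupsThm}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{HHR}

\bibitem[A]{A} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one},
Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem[FP]{FP} M. Franz and V. Puppe, \emph{Steenrod squares on conjugation spaces},
C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 187--190.

\bibitem[GKP]{GKP} S. Ghosh, A. Kumar, and L. Pande, \emph{Purity of quaternionic conjugation
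spaces}, arXiv:2605.09130.

\bibitem[GY]{GY} B. Guillou and C. Yarnall, \emph{The Klein four slices of
$\Sigma^nH\underline{\mathbb F}_2$}, arXiv:1808.05547.

\bibitem[HHP]{HHP} J.-C. Hausmann, T. Holm, and V. Puppe, \emph{Conjugation spaces},
Algebr. Geom. Topol. \textbf{5} (2005), 923--964.

\bibitem[Hi]{Hi} M.~A. Hill, \emph{Freeness and equivariant stable homotopy},
J. Topol. \textbf{15} (2022), 359--397.

\bibitem[HHR]{HHR} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of
elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem[HY]{HY} M.~A. Hill and C. Yarnall, \emph{A new formulation of the equivariant slice
filtration with applications to $C_p$-slices}, Proc. Amer. Math. Soc. \textbf{146} (2018),
3605--3614.

\bibitem[HK]{HK} J. Holler and I. Kriz, \emph{On $RO(G)$-graded equivariant ``ordinary''
cohomology where $G$ is a power of $\Z/2$}, Algebr. Geom. Topol. \textbf{17} (2017), 741--763.

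\bibitem[KKP]{KKP} Kryazhev, Kuznetsov, and Popelensky, work on conjugation spaces for the
Klein four-group, reference [9] of \cite{GKP}.

\bibitem[L]{L} A. Liulevicius, \emph{The factorization of cyclic reduced powers by secondary
cohomology operations}, Mem. Amer. Math. Soc. \textbf{42} (1962).

\bibitem[PRS]{PRS} W. Pitsch, N. Ricka, and J. Scherer, \emph{Conjugation spaces are
cohomologically pure}, arXiv:1908.03088.

\bibitem[PS]{PS} W. Pitsch and J. Scherer, \emph{Realizing doubles: a conjugation zoo},
arXiv:1911.13140.

\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring: I},
Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem[SY]{SY} N. Shimada and T. Yamanoshita, \emph{On triviality of the mod $p$ Hopf
invariant}, Japan. J. Math. \textbf{31} (1961), 1--25.

\end{thebibliography}

\end{document}
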